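\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathsf L}
\newcommand{\e}{\mathsf e}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\Ta}{\mathsf{Ta}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal lengths and tame degrees]{Sets of Extremal Lengths and of Tame Degrees\\ in Transfer Krull Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, sets of lengths, elasticities, tame degrees}
\subjclass[2020]{20M13, 13A05, 13F05, 16U30}

\begin{abstract}
Geroldinger and Zhong proved that in a transfer Krull monoid $H$ the quotient $\max L/\min L$ of a set of lengths $L$ can be any rational number in $[1,\rho(H))$. We show that $\min L$ and $\max L$ can be prescribed separately: for every $q<\rho(H)$ there is an $N$ such that all positive multiples $k,\ell$ of $N$ with $k\le\ell\le qk$ occur. Moreover, $L$ can be chosen to be an arithmetical progression with difference $\min\Delta(H)$, up to boundedly many missing elements near its ends. The divisibility condition disappears if all classes contain prime divisors. In general it cannot be replaced by a condition on $\ell-k$, and non-commutative Krull monoids need not be fully elastic at all. We also prove that the set of tame degrees of a commutative Krull monoid with finite class group $G$ is an interval if every class contains two prime divisors. This was known for $\D(G)+1$ prime divisors.
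\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The class of transfer Krull monoids contains the multiplicative monoids of all commutative Krull domains and of many non-commutative Dedekind domains. Their sets of lengths are those of a monoid of zero-sum sequences over a subset $G_0$ of an abelian group. Since $G_0$ is arbitrary, few arithmetical properties are shared by the whole class. One such property was found by Geroldinger and Zhong \cite[Theorem 3.1]{GZ}: a transfer Krull monoid $H$ is fully elastic. This means that each rational number $q$ with $1\le q<\rho(H)$ is the quotient of the largest and the smallest factorization length of some element. Zhong \cite{Zh} extended this result to locally finitely generated monoids.

Full elasticity says that the set $\mathcal E(H)$ of all pairs $(\min\sL(a),\max\sL(a))$ meets every rational ray in a certain planar cone. It does not say where a ray is met, or how large $\mathcal E(H)$ is. The present paper studies the set $\mathcal E(H)$ itself.

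In Section \ref{sec3} we prove that, in every sector $k\le\ell\le qk$ with $q<\rho(H)$, the set $\mathcal E(H)$ contains all points of a lattice $N\Z^2$. In addition, the sets of lengths which realize the interior points can be prescribed up to a bounded number of elements (Theorem \ref{main}). One might hope that, away from the boundary of the cone, the congruence $\ell\equiv k \pmod{\min\Delta(H)}$ is the only obstruction. This is true if $G_0$ is a group, and in that case we determine $\mathcal E(H)$ exactly (Theorem \ref{full}). It is false for Krull monoids with finite cyclic class group, even if the modulus is enlarged (Proposition \ref{cyclic}). We also construct a non-commutative Krull monoid that is not fully elastic (Proposition \ref{noncomm}).

Section \ref{sec4} concerns another main result of \cite{GZ}, by which the set of tame degrees is an interval if every class of the finite class group $G$ contains $\D(G)+1$ prime divisors. We show that two prime divisors are enough, and that one is enough for classes of order at most two. With one prime divisor in every class we obtain only that no two consecutive values are missing (Theorem \ref{tame}).

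\section{Background on sets of lengths and Krull monoids}\label{sec2}

\subsection{Notation.}
Our notation follows \cite{GHK,GZ}. Thus $\N$ is the set of positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]$ is the set of integers $x$ with $a\le x\le b$. The free abelian monoid with basis $P$ is written $\mathcal F(P)$. For $a\in\mathcal F(P)$, let $\mathsf v_p(a)$ be the exponent of $p$ in $a$, and let $|a|=\sum_p\mathsf v_p(a)$.

\subsection{Sets of lengths.}
Monoids are cancellative and have an identity element. Let $H$ be a monoid in which every non-unit $a$ is a product of atoms, and let $\sL(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms. For units we put $\sL(a)=\{0\}$. In all monoids considered below these sets are finite, and we define
\[
\e(a)=\bigl(\min\sL(a),\max\sL(a)\bigr)\qquad\text{and}\qquad\mathcal E(H)=\{\e(a)\mid a\in H\}.
\]
The \emph{elasticity} of a non-unit $a$ is $\rho(a)=\max\sL(a)/\min\sL(a)$, and $\rho(H)$ is the supremum of these numbers. The elasticity of $H$ is \emph{accepted} if the supremum is attained. We set $\rho_k(H)=\sup\{\max\sL(a)\mid k\in\sL(a)\}$.

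The set $\Delta(H)$ consists of all differences of consecutive elements in sets of lengths. It is empty if and only if $H$ is half-factorial. Otherwise $\min\Delta(H)=\gcd\Delta(H)$ (see \cite[Section 4.1]{GZ}), so any two lengths of an element are congruent modulo $\min\Delta(H)$.

A commutative monoid is \emph{locally finitely generated} if, for each element $a$, only finitely many non-associated atoms divide a power of $a$. For a non-unit $a$, the limit $\overline\rho(a)=\lim_{n\to\infty}\rho(a^n)$ exists \cite[Theorem 3.8.1]{GHK}. It is the \emph{asymptotic elasticity} of \cite{BCHM}, and $\rho(a)\le\overline\rho(a)\le\rho(H)$.

\subsection{Commutative Krull monoids.}
Let $G$ be an abelian group and $G_0\subset G$. The elements of $\mathcal F(G_0)$ are called sequences, and those with sum zero form a monoid $\mathcal B(G_0)$. Its atoms are the minimal zero-sum sequences, and the supremum of their lengths is the Davenport constant $\D(G_0)$. If $G_0$ is finite, then $\mathcal B(G_0)$ is finitely generated and has accepted elasticity \cite[Theorems 3.4.2 and 3.1.4]{GHK}. Hence $\mathcal B(G_0)$ is always locally finitely generated. A sequence is \emph{zero-sum free} if no nonempty subsequence has sum zero.

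Let $H$ be a reduced commutative Krull monoid with divisor theory $H\hookrightarrow F=\mathcal F(P)$ and class group $G$. The elements of $P$ are the prime divisors. Let $\boldsymbol\beta\colon F\to\mathcal F(G)$ replace each $p\in P$ by its class $[p]$. We use the following facts from \cite[Sections 2.4 and 3.4]{GHK}. An element $a\in F$ lies in $H$ if and only if $\boldsymbol\beta(a)$ has sum zero, and then $\sL(a)=\sL(\boldsymbol\beta(a))$. In particular, $|u|\le\D(G)$ for every atom $u$. For elements of $H$, divisibility in $H$ and in $F$ coincide.

\subsection{Transfer Krull monoids.}
An atomic monoid $H$, not necessarily commutative, is a \emph{transfer Krull monoid over $G_0$} if it has a weak transfer homomorphism $\theta\colon H\to\mathcal B(G_0)$. This is a surjective homomorphism which maps only units to $1$, such that every factorization of $\theta(a)$ is, up to order, the image of a factorization of $a$. By \cite[Lemma 2.7]{BS},
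\begin{equation}\label{transfer}
\sL(a)=\sL(\theta(a))\qquad\text{for all } a\in H.
\end{equation}
A commutative Krull monoid is transfer Krull over the set of classes containing prime divisors. Further examples are listed in \cite[Section 2.5]{GZ}.

\section{The set of extremal lengths}\label{sec3}

Full elasticity was introduced by Chapman, Holden, and Moore \cite{CHM}. It holds for commutative monoids with accepted elasticity and a prime element \cite{BCCKW}, and for all transfer Krull monoids \cite[Theorem 3.1]{GZ}. In a locally finitely generated monoid, every rational number strictly between the infimum and the supremum of the asymptotic elasticities is an elasticity \cite[Theorems 1.1 and 1.2]{Zh}. These results treat one quotient at a time. The main result of this section realizes both ends of a set of lengths, with one constant for a whole range of quotients.

\begin{theorem}\label{main}
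Let $H$ be a transfer Krull monoid that is not half-factorial, let $d=\min\Delta(H)$, and let $c\in H$. Let $q\in\R$ with $1<q<\rho(H)$. If the elasticity is accepted, then $q=\rho(H)$ is also allowed. There are $N,M\in\N$ such that the following statements hold for all $k,\ell\in\N$ with $k\le\ell\le qk$.
\begin{enumerate}
\item If $k$ and $\ell$ are multiples of $N$, then there is an $a\in H$ with
\[
\min\sL(a)=k\qquad\text{and}\qquad\max\sL(a)=\ell .
\]
\item If, in addition, $k<\ell<\rho(H)k$, then $a$ can be chosen in $cH$ and such that
\begin{equation}\label{AP}
(k+d\Z)\cap[k+M,\ell-M]\ \subset\ \sL(a)\ \subset\ k+d\Z .
\end{equation}
\item Without any divisibility condition, there is an $a\in H$ with $\min\sL(a)=k$ and $|\max\sL(a)-\ell|\le M$.
\end{enumerate}
\end{theorem}

In particular, every reduced fraction $s/t$ between $1$ and $q$ is the elasticity of a product of $Nt$ atoms. This implies \cite[Theorem 3.1]{GZ}. It is optimal up to the constant $N$, because at least $t$ atoms are needed. If $H$ is transfer Krull over a finite set, then one $N$ serves for the whole range $1\le\ell/k\le\rho(H)$.

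In general $N$ must depend on $q$. Consider the coproduct of the monoids $\mathcal B(\{g_i,-g_i\})$ with $\ord(g_i)=2^i$ and $i\ge2$. It is a Krull monoid with infinite elasticity. If $\e(a)=(N,\ell)$, then $\ell-N$ is a sum of at most $N/2$ numbers of the form $2^i-2$, and such sums have density zero.

If $G_0$ is a group, then no exceptions occur. This case includes the rings of integers of number fields.

\begin{theorem}\label{full}
If $H$ is a transfer Krull monoid over an abelian group $G$, then
\[
\mathcal E(H)=\{(0,0)\}\cup\{(k,\ell)\in\N^2\mid k\le\ell\le\rho_k(H)\}.
\]
\end{theorem}

The next two results show the limits of Theorem \ref{main}.

\begin{proposition}\label{cyclic}
Let $m\ge11$, let $g$ generate a cyclic group of order $64m+16$, and let $H=\mathcal B(\{g,-(24m+7)g\})$. Then $\min\Delta(H)=1$ and $\rho(H)>7$. If $(k,\ell)\in\mathcal E(H)$, $3k\le\ell\le7k$, and $k$ is sufficiently large, then
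\[
2k-\ell\in[0,8]+m\Z .
\]
\end{proposition}

Thus $\mathcal E(H)$ can have arbitrarily small density in a sector although $\min\Delta(H)=1$. Furthermore, for every $N$, each of the three conditions $N\mid\ell-k$, $N\mid k$, and $N\mid\ell$ is compatible with $2k-\ell\in\{9,10\}+m\Z$. So none of them alone suffices in Theorem \ref{main}.1.

Krull monoids are also defined in the non-commutative setting. Following Wauters (see \cite[Definition 3.11]{Ge}), a monoid satisfying both Ore conditions is Krull if it is completely integrally closed and satisfies the ascending chain condition on divisorial two-sided ideals. Theorem \ref{main} does not extend to this class.

\begin{proposition}\label{noncomm}
There is an atomic non-commutative Krull monoid $H$ with finite sets of lengths and $\rho(H)=\infty$ in which no reduced fraction $s/t>1$ with $s\equiv t\pmod 3$ is the elasticity of an element.
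\end{proposition}

The proof of Theorem \ref{main} needs two preparatory results. Pairs of elements on whose products $\e$ is additive already occur in the proofs of \cite[Lemma 3.4]{GZ} and in \cite[Section 3]{Zh}. We obtain a finite chain of such pairs, joining any two non-units, from linear programming \cite[Chapters 7 and 8]{Sc}. For related quasilinearity results see \cite{ON}.

\begin{lemma}\label{chain}
Let $B$ be a reduced, finitely generated, commutative monoid. There is an $E\in\N$ with the following property. For all $x,y\in B\setminus\{1\}$ there are $b_0=x^E,b_1,\ldots,b_h=y^E$ in $B$ such that $xy\mid b_i$ for $i\in[1,h-1]$ and
\begin{equation}\label{additive}
\e(b_{i-1}^{\alpha}b_i^{\beta})=\alpha\,\e(b_{i-1})+\beta\,\e(b_i)\qquad\text{for all } i\in[1,h] \text{ and }\alpha,\beta\in\N_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_n$ be the atoms of $B$. Identify the quotient group of $B$ with $\Z^r\oplus T$, where $T$ is finite, and let $\overline b$ be the image of $b\in B$ in $\Z^r$. For $v$ in the real cone $C$ generated by the $\overline u_i$, put
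\[
Z(v)=\Bigl\{z\in\R_{\ge0}^n\ \Big|\ \sum_i z_i\overline u_i=v\Bigr\}.
\]
If the rational cone $Z(0)$ were nonzero, it would contain an integer vector $z\ne0$. Then $\prod_i u_i^{|T|z_i}=1$, which is impossible. Hence every $Z(v)$ is a nonempty polytope. Let $\lambda^-(v)$ and $\lambda^+(v)$ be the minimum and the maximum of $z_1+\ldots+z_n$ on $Z(v)$. By duality,
\begin{align*}
\lambda^-(v)&=\max\{\langle\eta,v\rangle\mid\langle\eta,\overline u_i\rangle\le1\text{ for all }i\},\\
\lambda^+(v)&=\min\{\langle\eta,v\rangle\mid\langle\eta,\overline u_i\rangle\ge1\text{ for all }i\}.
\end{align*}
Since the $\overline u_i$ span $\R^r$, both optima are attained at vertices of the respective rational polyhedra. So, on $C$, the function $\lambda^-$ is a maximum and $\lambda^+$ is a minimum of finitely many rational linear forms.

Let $E_0\in\N$ be a common multiple of the nonzero $r\times r$ minors of $(\overline u_1,\ldots,\overline u_n)$, and put $E=E_0|T|$. If $b\in B$ and $z$ is a vertex of $Z(\overline b)$, then $E_0z\in\N_0^n$ by Cramer's rule. The elements $b^{E_0}$ and $\prod_i u_i^{E_0z_i}$ differ by an element of $T$, so $b^E=\prod_i u_i^{Ez_i}$. Conversely, every factorization of $b^E$ gives a point of $EZ(\overline b)$. Therefore
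\begin{equation}\label{LP}
\e(b^E)=E\bigl(\lambda^-(\overline b),\lambda^+(\overline b)\bigr)\qquad\text{for all }b\in B.
\end{equation}

Now consider the two functions $(s,t)\mapsto\lambda^{\pm}(s\overline x+t\overline y)$ on $\R_{\ge0}^2$. Finitely many rational rays cut this quadrant into sectors on which both functions are linear. Let $(s_0,t_0)=(1,0),(s_1,t_1),\ldots,(s_h,t_h)=(0,1)$ be nonzero integer points on these rays, in their natural order. By \eqref{LP}, the elements $b_i=(x^{s_i}y^{t_i})^E$ have the required properties.
\end{proof}

The following proposition sharpens Zhong's result in the same way as Theorem \ref{main} sharpens full elasticity.

\begin{proposition}\label{lfg}
Let $B$ be a locally finitely generated commutative monoid, let $x,y\in B$ be non-units with $\overline\rho(x)<\overline\rho(y)$, let $c\in B$, and let $d=\min\Delta(B)$. There are $N,M\in\N$ and a finitely generated submonoid $B'\subset B$ with the following property. For all $k,\ell\in N\N$ with
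\[
\overline\rho(x)\le\ell/k\le\overline\rho(y)
\]
there is an $a\in B'$ with $\e(a)=(k,\ell)$. If both inequalities are strict, then $a$ can be chosen to be divisible by $c$ in $B$ and to satisfy \eqref{AP}.
\end{proposition}

\begin{proof}
We may assume that $B$ is reduced. After replacing $c$ by a multiple, we may also assume that $\sL(c)$ contains two lengths with difference $d$. The same is then true for every multiple of $c$.

The divisors of the powers of $xyc$ form a finitely generated monoid, in which sets of lengths are the same as in $B$. We apply Lemma \ref{chain} in this monoid to $(x,c)$ and to $(c,y)$, and join the two chains. This gives $b_0=x^E,\ldots,b_h=y^E$, with $h\ge2$, such that \eqref{additive} holds and $c\mid b_i$ for $i\in[1,h-1]$. Let $B'$ be generated by the $b_i$. Write $\e(b_i)=(k_i,\ell_i)$ and $q_i=\ell_i/k_i$. By \eqref{additive}, $q_0=\overline\rho(x)$ and $q_h=\overline\rho(y)$. Put
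\[
W=\max_i(\ell_i-k_i),\quad n=\frac Wd\in\N,\quad M=nW,\quad N=nk_0\prod_{q_{i-1}<q_i}(k_{i-1}\ell_i-k_i\ell_{i-1}).
\]

Let $k,\ell$ be as in the statement. If $\ell/k=q_0$, take $a=b_0^{k/k_0}$. Otherwise let $i$ be minimal with $q_i\ge\ell/k$, so that $q_{i-1}<\ell/k\le q_i$. Then
\[
(k,\ell)=\alpha\,\e(b_{i-1})+\beta\,\e(b_i)\qquad\text{with }\alpha\ge0\text{ and }\beta>0,
\]
and Cramer's rule gives $\alpha,\beta\in n\Z$. By \eqref{additive}, the element $a=b_{i-1}^\alpha b_i^\beta$ satisfies $\e(a)=(k,\ell)$.

Suppose that $q_0<\ell/k<q_h$. If $i<h$, put $j=i$. If $i=h$, then $\alpha>0$ and we put $j=h-1$. In both cases $c\mid b_j$ and $a=b_j^na'$, where $a'$ is a product of copies of $b_{i-1}$ and $b_i$. Moreover $\e(a)=n\,\e(b_j)+\e(a')$.

Since $\sL(b_j)$ contains two lengths with difference $d$, the set $\sL(b_j^n)$ contains a progression $\{f,f+d,\ldots,f+W\}$. Both of its ends lie in $[nk_j,n\ell_j]$, an interval of length at most $M$. Next we switch the factors $b_{i-1},b_i$ of $a'$, one at a time, from a shortest to a longest factorization. By \eqref{additive}, this gives lengths running from $\min\sL(a')$ to $\max\sL(a')$ in steps of size at most $W$. Adding the progression, we see that $\sL(a)$ contains every element of $k+d\Z$ between
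\[
f+\min\sL(a')\le k+M\qquad\text{and}\qquad f+W+\max\sL(a')\ge\ell-M .
\]
This proves the first inclusion in \eqref{AP}. The second holds because $d=\gcd\Delta(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\colon H\to\mathcal B(G_0)$ be a weak transfer homomorphism. It maps $cH$ onto $\theta(c)\mathcal B(G_0)$. By \eqref{transfer}, we may therefore assume that $H=\mathcal B(G_0)$.

1. and 2. We recall the standard construction of an atom $x$ with $\overline\rho(x)=1$ (compare \cite[Lemma 3.3.1]{GZ}). Choose an atom $x$ whose support is minimal, and let $x'$ be an atom dividing a power of $x$. Then $x$ and $x'$ have the same support. Choose $s,t\in\N$ such that $x'^{\,t}\mid x^s$ and some term has the same multiplicity in both sequences. The quotient has smaller support, so it is trivial. Thus $x^s=x'^{\,t}$. One of the two atoms therefore divides the other, and $x'=x$. Hence $\sL(x^n)=\{n\}$ for all $n$.

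If $q<\rho(H)$, choose $y$ with $\rho(y)>q$. If $q=\rho(H)$, choose $y$ with $\rho(y)=q$. In both cases $\ell\le qk$ implies $\ell/k\le\overline\rho(y)$, with strict inequality when $\ell<\rho(H)k$. Now Proposition \ref{lfg} gives both assertions. It also shows that all the elements $a$ can be taken in $\mathcal B(G_1)$ for one finite set $G_1\subset G_0$.

3. Put $k'=N\lceil k/N\rceil$ and $\ell'=\max\{k',N\lfloor\ell/N\rfloor\}$. Then $k'\le\ell'\le qk'$ and $|\ell'-\ell|<N$. Choose $a'\in\mathcal B(G_1)$ with $\e(a')=(k',\ell')$. Write $a'=ab$, where $a$ is the product of $k$ atoms from a shortest factorization of $a'$. Then $\min\sL(a)=k$ and $|b|\le N\D(G_1)$. In a longest factorization of $a'$, some subproduct of at most $|b|$ atoms is divisible by $b$. The product of the other atoms divides $a$. Hence
\[
\ell'-N\D(G_1)\le\max\sL(a)\le\ell',
\]
and the assertion follows after enlarging $M$.
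\end{proof}

The next proof replaces two terms of a sequence by their sum. This device was used for sets of distances in \cite{GY}, and for catenary and tame degrees in \cite{GZ}.

\begin{proof}[Proof of Theorem \ref{full}]
We may assume that $H=\mathcal B(G)$. The inclusion $\subset$ is clear. Let $k\le\ell\le\rho_k(H)$. There are $A\in\mathcal B(G)$ with
\[
\min\sL(A)\le k\qquad\text{and}\qquad\max\sL(A)-\min\sL(A)\ge\ell-k ,
\]
and we choose one with $|A|$ minimal. Suppose that the second inequality is strict. Then $A$ is not a power of $0$, so some atom in a shortest factorization has two terms $g_1,g_2$. Let $A'=A(g_1g_2)^{-1}(g_1+g_2)$. The modified atom is again an atom, so $\min\sL(A')\le\min\sL(A)$. At most two atoms of a longest factorization are affected, and they turn into one nonempty zero-sum sequence. So $\max\sL(A')\ge\max\sL(A)-1$. This contradicts the choice of $A$.

Hence the second inequality is an equality. Since $0$ is a prime element of $\mathcal B(G)$, we get $\e(0^{k-\min\sL(A)}A)=(k,\ell)$.
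\end{proof}

The example in Proposition \ref{cyclic} is built from the classical description of a two-dimensional lattice cone by a Hirzebruch--Jung continued fraction. For continued fractions in the arithmetic of $\mathcal B(G_0)$ with $|G_0|=2$, see \cite{CCS}.

\begin{proof}[Proof of Proposition \ref{cyclic}]
Put $n=64m+16$. In additive notation, $H=\Lambda\cap\N_0^2$ with $\Lambda=\{(s,t)\in\Z^2\mid s\equiv(24m+7)t\pmod n\}$. Let
\[
u_0=(n,0),\quad u_1=(24m+7,1),\quad u_2=(8m+5,3),\quad u_3=(8,8),
\]
and let $u_4,u_5,u_6$ arise from $u_2,u_1,u_0$ by exchanging the coordinates. Then
\begin{equation}\label{HJ}
u_{j-1}+u_{j+1}=\kappa_ju_j\quad\text{for } j\in[1,5],\quad\text{where }(\kappa_1,\ldots,\kappa_5)=(3,3,m+1,3,3).
\end{equation}
Since $(u_0,u_1)$ is a basis of $\Lambda$, so is each pair $(u_{i-1},u_i)$. The six cones spanned by these pairs cover the quadrant. Hence every $a\in H$ has the form $\alpha u_{i-1}+\beta u_i$ with $i\in[1,6]$ and $\alpha,\beta\in\N_0$. The $u_j$ are pairwise incomparable, so they are exactly the atoms. The relations $u_0+u_2=3u_1$ and $u_0+u_6=(8m+2)u_3$ show that $\min\Delta(H)=1$ and $\rho(H)>7$.

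Let $\lambda_i$ be the linear form with $\lambda_i(u_{i-1})=\lambda_i(u_i)=1$. By \eqref{HJ}, the values $\lambda_i(u_j)$ increase as $j$ moves away from $\{i-1,i\}$. So they are all at least $1$, and $\max\sL(a)=\lambda_i(a)=\alpha+\beta$.

Now let $\e(a)=(k,\ell)$ with $3k\le\ell\le7k$. By symmetry we may assume that $i\le3$. Let $a=\sum_jz_ju_j$ be a shortest factorization. By \eqref{HJ}, we have $z_j<\kappa_j$ for $j\in[1,5]$. Writing $|a|$ for the sum of the coordinates, we obtain
\[
|a|/n\le k\le|a|/n+m+8 .
\]
If $i=1$, then $nk\ge|a|\ge(24m+8)\ell\ge(72m+24)k$, which is false. If $i=3$, then $|a|\le(8m+8)\ell\le(56m+56)k$. Since $56m+56<n$, this bounds $k$. So $i=2$ when $k$ is large. The values of $\lambda_2$ on $u_0,\ldots,u_6$ are
\[
2,\ 1,\ 1,\ 2,\ 2m+1,\ 6m+1,\ 16m+2 .
\]
Therefore $2k-\ell=\sum_jz_j(2-\lambda_2(u_j))\equiv z_1+z_2+z_4+z_5\pmod m$, and the last sum lies in $[0,8]$.
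\end{proof}

\begin{proof}[Proof of Proposition \ref{noncomm}]
Let $I=\{i\in\N\mid i\not\equiv1\pmod3\}$, and let $\Gamma$ be the free group with basis $(x_i)_{i\in I}$. For $w\in\Gamma$, let $|w|$ be the number of letters of the reduced word, and let $\|w\|$ be the sum of their indices. On $Q=\Gamma\times\Z$ define $\delta(w,n)=n-\|w\|$. Then $\delta(\gamma\gamma')\ge\delta(\gamma)+\delta(\gamma')$, with equality if and only if no letters cancel. Put
\[
H=\{\gamma\in Q\mid\delta(\gamma)\ge0\}\qquad\text{and}\qquad p=(1_\Gamma,1).
\]
The element $p$ is central, and $Q=\bigcup_{j\ge0}p^{-j}H$. So $H$ satisfies both Ore conditions and has quotient group $Q$.

Let $\mathfrak a$ be a nonempty ideal of $H$, and choose $a\in\mathfrak a$ with $j=\delta(a)$ minimal. Given $\gamma\in Q$, let $\xi=(x_i,i)$, where $x_i^{\pm1}$ occurs neither in $a$ nor in $\gamma$. Then $\delta(\gamma\xi a)=\delta(a\xi\gamma)=\delta(\gamma)+j$, and hence
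\[
\min\delta(\gamma\mathfrak a)=\min\delta(\mathfrak a\gamma)=\delta(\gamma)+j .
\]
Thus each of the inclusions $\gamma\mathfrak a\subset\mathfrak a$ and $\mathfrak a\gamma\subset\mathfrak a$ forces $\gamma\in H$. This means that $H$ is completely integrally closed. The same formula gives $(H:\mathfrak a)=p^{-j}H$ on both sides, so the divisorial closure of $\mathfrak a$ is $p^jH$. Hence divisorial ideals satisfy the ascending chain condition, and $H$ is Krull.

Every element $a=(w,n)$ of $H$ is the product of $p^{\delta(a)}$ and $|w|$ elements of the form $(x_i^{\pm1},i)$. The element $p$ is an atom, since only the identity of $H$ has second coordinate zero. The elements $(x_i^{\pm1},i)$ are atoms, since no letters cancel in a decomposition of an element with $\delta=0$. So these are all the atoms.

In any factorization of $a$, the letters reduce to $w$ by the cancellation of pairs with indices $i_1,\ldots,i_r$, say. The factorization then contains $\delta(a)-2\sum_\nu i_\nu$ copies of $p$, and its length is $|w|+\delta(a)-2\sum_\nu(i_\nu-1)$. Conversely, all $r\ge0$ and $i_1,\ldots,i_r\in I$ with $\sum_\nu i_\nu\le h:=\lfloor\delta(a)/2\rfloor$ occur. It follows that
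\[
\max\sL(a)-\min\sL(a)=
\begin{cases}
0&\text{if } h\le1,\\
2(h-1)&\text{if } h\in I,\\
2(h-2)&\text{if } h\ge4\text{ and }h\equiv1\pmod3 .
\end{cases}
\]
This difference is never a positive multiple of $3$. On the other hand, it is a positive multiple of $s-t$ if $\rho(a)=s/t>1$ in lowest terms. Finally, $\rho(p^{2i})=i$ for $i\in I$, so $\rho(H)=\infty$.
\end{proof}

\section{The set of tame degrees}\label{sec4}

\subsection{Tame degrees.}
Let $H$ be a commutative Krull monoid. Factorizations are taken up to order and associates. The \emph{distance} of two factorizations of an element is the larger of the two lengths which remain after all common atoms have been cancelled. It is never equal to $1$.

Let $u$ be an atom dividing $a$. The \emph{tame degree} $\mathsf t(a,u)$ is the least $N\in\N_0$ such that every factorization of $a$ has distance at most $N$ from a factorization of $a$ containing $u$. The positive values of $\mathsf t(a,u)$ form the \emph{set of tame degrees} $\Ta(H)$, and $\mathsf t(H)=\sup\Ta(H)$. If the class group is finite, then so is $\mathsf t(H)$ \cite[Proposition 3.3]{GGS}.

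\subsection{Main result.}

\begin{theorem}\label{tame}
Let $H$ be a commutative Krull monoid with finite class group $G$ and a prime divisor in every class. Suppose that $\D(G)\ge4$, or that $\D(G)=3$ and some nonzero class contains two prime divisors.
\begin{enumerate}
\item If every class of order at least three contains at least two prime divisors, then $\Ta(H)=[2,\mathsf t(H)]$.
\item In any case, $\Ta(H)$ contains at least one of any two consecutive integers in $[2,\mathsf t(H)]$.
\item If every nonzero class contains at least two prime divisors, then $\Ta(H)$ depends only on $G$.
\end{enumerate}
\end{theorem}

The first statement was proved in \cite[Theorem 5.2.2]{GZ} for monoids with $\D(G)+1$ prime divisors in every class. With the same number of prime divisors in the nonzero classes, \cite[Proposition 3.5]{GGS} shows that $\mathsf t(H)$ depends only on $G$.

For $G=C_2^r$ the hypothesis in the first statement is empty. Thus $\Ta(H)$ is an interval for all $r\ge3$, whereas \cite[Theorem 5.1]{GZ} gives only an inclusion for odd $r\ge5$. We do not know whether one prime divisor per class suffices for every group. Its failure would require an isolated gap, by the second statement.

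Under the hypotheses of Theorem \ref{tame}, \cite[Theorem 5.2.1]{GZ} states that
\begin{equation}\label{small}
[2,\D(G)]\subset\Ta(H).
\end{equation}
For larger values we replace two prime divisors by one, as is done in \cite{GZ}. There the new prime divisor is chosen so that it does not divide $u$. The additional steps here are Lemma \ref{relabel} and the analysis of the case where no such choice is possible.

\subsection{Proof of the main result.}
Let $H$ be as in Theorem \ref{tame}. We may assume that $H$ is reduced, with divisor theory $H\hookrightarrow F=\mathcal F(P)$. We write $D=\D(G)$ and $\mu(w)=\min\sL(w)$. A \emph{cover} is an equation
\begin{equation}\label{cover}
v_1\cdots v_k=uw,
\end{equation}
where $u,v_1,\ldots,v_k$ are atoms and $w\in H$. We call $w$ its \emph{remainder}. The cover is \emph{minimal} if no $v_i$ divides $w$, that is, if $u$ divides no proper subproduct.

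For a minimal cover, put $t_i=\gcd(v_i,w)$ and $s_i=v_it_i^{-1}$, both computed in $F$. Then $s_i\ne1$, and a comparison of exponents in \eqref{cover} gives
\begin{equation}\label{st}
s_1\cdots s_k\mid u\qquad\text{and}\qquad w\mid t_1\cdots t_k .
\end{equation}
In particular, $k\le|u|\le D$. The sequences $\boldsymbol\beta(t_i)$ and $\boldsymbol\beta(us_i^{-1})$ are zero-sum free, since they come from proper divisors of atoms.

If $w\ne1$, then no prime divisor $p$ of class zero divides $uw$. Indeed, such a $p$ would be one of the $v_i$. It would not divide $w$, so $u=p$, $k=1$, and $w=1$. Consequently $\mu(w)\le|w|/2$ for every minimal cover.

\begin{lemma}\label{covers}
\leavevmode
\begin{enumerate}
\item If \eqref{cover} is a minimal cover with $w\ne1$, then $\mathsf t(uw,u)\ge1+\mu(w)$.
\item If $\mathsf t(a,u)>D$, then there is a minimal cover \eqref{cover} with $uw\mid a$ and $1+\mu(w)\ge\mathsf t(a,u)$.
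\end{enumerate}
\end{lemma}

\begin{proof}
1. A factorization of $uw$ containing $u$ has length at least $1+\mu(w)$. It has no atom in common with $v_1\cdots v_k$, because no $v_i$ divides $w$ or equals $u$.

2. Take a factorization of $a$ whose distance from every factorization containing $u$ is at least $\mathsf t(a,u)$. Choose a minimal subproduct $v_1\cdots v_k=uw$ divisible by $u$, and replace it by $u$ times a shortest factorization of $w$. This shows that $\mathsf t(a,u)\le\max\{k,1+\mu(w)\}$. Since $k\le D$, the assertion follows.
\end{proof}

\begin{lemma}\label{relabel}
For every minimal cover \eqref{cover} there is a minimal cover $\tilde v_1\cdots\tilde v_k=\tilde u\tilde w$ with $\boldsymbol\beta(\tilde w)=\boldsymbol\beta(w)$ such that every class with at least two prime divisors contains one which does not divide $\tilde u$.
\end{lemma}

\begin{proof}
In each class $g$ with at least two prime divisors, fix distinct prime divisors $p_g$ and $p_g'$. Let $\varphi$ and $\psi$ be the endomorphisms of $F$ which send all prime divisors of such a class $g$ to $p_g$ and to $p'_g$, respectively, and which fix all other prime divisors. Write $v_i=x_iy_i$ in $F$ with $x_1\cdots x_k=u$ and $y_1\cdots y_k=w$. Put
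\[
\tilde u=\varphi(u),\qquad\tilde w=\psi(w),\qquad\tilde v_i=\varphi(x_i)\psi(y_i).
\]
All classes are preserved, so this is a cover, and no $p'_g$ divides $\tilde u$.

To check minimality, let $i\in[1,k]$ and choose $p$ with $\mathsf v_p(v_i)>\mathsf v_p(w)$. Then $p\mid x_i$. If $g=[p]$ contains two prime divisors, then $p_g$ divides $\tilde v_i$ but not $\tilde w$. Otherwise the exponents of $p$ are unchanged. In both cases $\tilde v_i\nmid\tilde w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Suppose that $\tau\in[2,\mathsf t(H)]\setminus\Ta(H)$. By \eqref{small}, $\tau\ge D+1$. By Lemma \ref{covers}.2, there are minimal covers \eqref{cover} with $\mu(w)\ge\tau-1$. Among all of them, for all atoms $u$, choose one with $|w|$ minimal. By Lemma \ref{relabel}, we may assume that every class with two prime divisors contains one which does not divide $u$.

We first show that
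\begin{equation}\label{value}
\mathsf t(uw,u)=1+\mu(w)\qquad\text{and}\qquad\mu(w)\ge\tau .
\end{equation}
Lemma \ref{covers}.1 gives $\mathsf t(uw,u)\ge1+\mu(w)\ge\tau$. Lemma \ref{covers}.2 then gives a minimal cover whose remainder $w^*$ divides $w$ and satisfies $1+\mu(w^*)\ge\mathsf t(uw,u)$. The choice of $w$ forces $w^*=w$, which proves the equality. The inequality follows because $\tau\notin\Ta(H)$.

Since $|w|\ge2\tau>k$, \eqref{st} shows that $|t_j|\ge2$ for some $j$. So the following assertion applies at least once.

\smallskip
\noindent\textbf{A.} \emph{Let $j\in[1,k]$ and $p_1,p_2,p\in P$ with $p_1p_2\mid t_j$ and $[p]=[p_1]+[p_2]$. Then there is an $i\ne j$ with $s_i=p$ and $|t_i|\ge2$. Moreover, $\mu(w)=\tau$ and $k\ge4$.}

\smallskip
\noindent\emph{Proof of} \textbf{A}. We use the following observation. If $y\in F$ and $py$ is an atom of $H$, then every factorization of $p_1p_2y$ has length at most two. Indeed, $\boldsymbol\beta(y)$ is zero-sum free, so every atom in such a factorization must use one of the two additional prime divisors.

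Put $v_j'=v_jp(p_1p_2)^{-1}$ and $w'=wp(p_1p_2)^{-1}$. Then $v_j'$ is an atom, and replacing $v_j$ by $v'_j$ gives a cover with remainder $w'$. By the observation, $\mu(w')\ge\mu(w)-1\ge\tau-1$. Since $|w'|<|w|$, this cover is not minimal. We have $v_j'\nmid w'$, because $v_j\nmid w$. So $v_i\mid w'$ for some $i\ne j$. Thus $v_i$ divides $wp$ but not $w$, which means that $s_i=p$ and $v_i=pt_i$.

Deleting $v_i$ from the new cover leaves a cover of $u$ by $k-1$ atoms, with remainder
\[
w''=w'v_i^{-1}=w(p_1p_2t_i)^{-1}.
\]
This cover is minimal, since $w''$ divides both $w$ and $w'$. Hence $\mu(w'')\le\tau-2$, and the observation gives
\[
\tau\le\mu(w)\le\mu(w'')+\mu(p_1p_2t_i)\le(\tau-2)+2 .
\]
So $\mu(w)=\tau$, $\mu(w'')=\tau-2$, and $\mu(p_1p_2t_i)=2$. As $w$ has no prime divisor of class zero, the last equation implies $|t_i|\ge2$. If $k\le3$, then
\[
|w''|\le(k-1)D-|u|\le(k-1)D-k\le2D-3 .
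\]
This gives $\mu(w'')\le D-2<\tau-2$, a contradiction. Thus \textbf{A} is proved.

\smallskip
2. By \textbf{A} and \eqref{value}, $\tau+1=\mathsf t(uw,u)\in\Ta(H)$.

\smallskip
1. Assume that all classes of order at least three contain two prime divisors. We show that $\tau$ cannot exist. If $p_1p_2\mid t_j$, then the class $[p_1]+[p_2]$ is nonzero, and by \textbf{A} and \eqref{st} all its prime divisors divide $us_j^{-1}$. By the choice of the cover, this class contains only one prime divisor. Hence
\begin{equation}\label{pairs}
[p_1]+[p_2]\ \text{ has order two and occurs in }\ \boldsymbol\beta(us_j^{-1}).
\end{equation}
Fix $i$ and $p$ as in \textbf{A}, so that $[p]$ has order two. Write $\boldsymbol\beta(t_i)=g_1\cdots g_n$. This sequence is zero-sum free, it has sum $-[p]$, and $n\ge2$. Let
\[
X=\{g_\alpha+g_\beta\mid1\le\alpha<\beta\le n\}.
\]
By \eqref{pairs}, applied to $t_i$, the elements of $X$ have order two and occur in the zero-sum free sequence $\boldsymbol\beta(up^{-1})$. So the set $X$ is linearly independent over $\mathbb F_2$.

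\smallskip
\noindent CASE 1: $n$ is odd.

Each $g_\alpha$ differs from $-[p]$ by a sum of elements of $X$, so $2g_\alpha=0$. Then $g_1+g_2$, $g_1+g_3$, and $g_2+g_3$ are elements of $X$ with sum zero. They are distinct, since they all have order two. This contradicts the independence of $X$.

\smallskip
\noindent CASE 2: $n$ is even.

Two disjoint pairs of terms have distinct sums, since otherwise the four terms would add up to zero. Thus $(g_1+g_2)\cdots(g_{n-1}+g_n)$ is a subsequence of $\boldsymbol\beta(up^{-1})$. Its sum is $-[p]$, and $u$ is an atom, so it is the whole sequence. Therefore $1+n/2=|u|\ge k\ge4$, and $n\ge6$.

No element $g$ occurs four times among the $g_\alpha$, because $2g\in X$ would give $4g=0$. Number the terms so that equal ones are adjacent. Then $g_1\ne g_4$ and $g_2\ne g_5$. In the relation
\[
(g_1+g_2)+(g_4+g_5)=(g_1+g_5)+(g_2+g_4),
\]
the element $g_1+g_2$ is therefore different from the three others. This again contradicts the independence of $X$.

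\smallskip
3. Let $H$ and $H'$ both satisfy the hypotheses of this statement, with the same class group. By 1. and symmetry, it is enough to show that $\mathsf t(H')\ge\mathsf t(H)$. If $\mathsf t(H)\le D$, this follows from \eqref{small}. Otherwise Lemma \ref{covers}.2 gives a minimal cover in $H$ with $1+\mu(w)\ge\mathsf t(H)$. Only nonzero classes occur in it. We carry out the construction of Lemma \ref{relabel}, taking all $p_g$ and $p'_g$ among the prime divisors of $H'$. The result is a minimal cover in $H'$ whose remainder has the same set of lengths as $w$. Now Lemma \ref{covers}.1 gives $\mathsf t(H')\ge1+\mu(w)\ge\mathsf t(H)$.
\end{proof}

\end{document}
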